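\documentclass[smallextended]{svjour3}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Extended Formulations for Independence Polytopes of Projective Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We prove that the independence polytope of the projective geometry $\PG(r-1,q)$ has an extended formulation of size polynomial in its number $N$ of points, although it has $N^{\Omega(r)}$ facets. The size is $N^{1+o(1)}$ as $q\to\infty$. It follows that every $\F_q$-representable matroid on $n$ elements with rank or corank $r$ has extension complexity at most $(Cq)^r+3n$, where $C$ is an absolute constant. This lowers the dependence on the rank from $q^{\Theta(r^2)}$ to the optimal order $q^{\Theta(r)}$. The formulations can be written down in randomized polynomial time.
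\end{abstract}

\section{Introduction}

A polytope with many facets may be the shadow of a polyhedron with few. An \emph{extended formulation} of a polytope $P$ is a system of linear equations and inequalities whose solution set is mapped onto $P$ by a linear map. Its \emph{size} is the number of inequalities, and the least possible size is the \emph{extension complexity} $\xc(P)$.

For a matroid $\M$ with ground set $E$, the \emph{independence polytope} is
\[
  P(\M):=\conv\{\chi(I)\mid I\subseteq E \text{ is independent}\},
\]
where $\chi(I)\in\{0,1\}^E$ is the incidence vector of $I$. Rothvoss~\cite{Rothvoss} showed by counting that $\xc(P(\M))$ can be exponential in $n=|E|$. Explicit non-binary matroids with a nearly exponential lower bound were given recently in~\cite{BoundedInd}.

Polynomial upper bounds are known for graphic matroids~\cite{Martin}, for sparsity and count matroids~\cite{Iwata,CKWW}, and for regular matroids. The regular case was taken up by Kaibel, Lee, Walter and Weltge~\cite{KLWW}, whose argument turned out to contain an error. It was settled by Aprile and Fiorini~\cite{AF}, and Aprile~\cite{Aprile26} has since reduced the size to $O(rn)$ for rank $r$. All of these formulations rest on graphs, either directly or through Seymour's decomposition theorem.

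Kaibel et al.\ asked which further classes of matroids have small formulations and, in particular, what happens for matroids representable over a fixed field. Over $\F_q$ there is one universal example of each rank: every simple $\F_q$-representable matroid of rank $r$ is a restriction of the projective geometry $\PG(r-1,q)$. This geometry has $N=(q^r-1)/(q-1)$ points, and its independence polytope has at least $q^{\lfloor r^2/4\rfloor}$ facets. Aprile's general bound in terms of the hitting number~\cite{Aprile22} is also of order $q^{\Theta(r^2)}$ here, and we know of no better bound in the literature.

We show that projective geometries have extended formulations of polynomial size, with an exponent that depends neither on $q$ nor on $r$. More precisely, the size is
\[
  2^{O(r)}\,(\log q)^{O(\log^2 r)}\cdot N ,
\]
while $N$ is a trivial lower bound. Hence the largest extension complexity of a simple $\F_q$-representable matroid of rank $r$ is $q^{\Theta(r)}$. Over a fixed finite field, every representable matroid of rank or corank $O(\log n)$ therefore has polynomial extension complexity. For representable matroids of arbitrary rank, the same holds for the convex hull of the independent sets of size $O(\log n)$. The theorem does not decide the question of Kaibel et al.\ when both rank and corank grow faster than $\log n$.

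The construction peels off a few elements of an independent set at a time. The elements are selected by a short fingerprint of a hyperplane, and fingerprints sometimes collide. We arrange that a collision can only occur where the inequality to be derived has slack, and a linear constraint charges the resulting loss to that slack. This makes the formulation exact.

Several ingredients are standard. Hashing entered the construction of extended formulations with Kaibel, Pashkovich and Theis~\cite{KPT}, who used it for matchings and cycles of logarithmic size. Our recursion was found by thinking of formulations as randomized protocols, following Faenza et al.~\cite{FFGT}. We also use the Gilbert--Varshamov argument~\cite{MS}, Newman's sampling argument~\cite{Newman}, and fingerprints modulo primes~\cite{FKS}.

\paragraph{Outline}
Section~\ref{secPG} collects the polyhedral facts we need and reduces linear matroids to projective geometries. Section~\ref{secGeneric} provides small families of generic subspaces and of fingerprints. The formulation is built in Section~\ref{secResult}. Section~\ref{secRemarks} gives applications to truncations and to integer matrices, and lists open questions.

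\section{Linear Matroids and Projective Geometries}
\label{secPG}

For $x\in\R^E$ and $S\subseteq E$ we write $x(S):=\sum_{e\in S}x_e$. The symbol $\log$ denotes the binary logarithm. Edmonds~\cite{Edmonds} proved that
\begin{equation}\label{eqEdmonds}
  P(\M)=\{x\in\R^E_+\mid x(F)\le \operatorname{rank}(F)\text{ for all flats }F\}.
\end{equation}
The \emph{base polytope} $B(\M)$ is the face of $P(\M)$ on which $x(E)=\operatorname{rank}(E)$. Conversely, $P(\M)$ consists of all $x$ such that $0\le x\le x'$ for some $x'\in B(\M)$, see~\cite[Sect.~2]{KLWW}. Thus
\begin{equation}\label{eqBase}
  \xc(B(\M))\le\xc(P(\M))\le\xc(B(\M))+2|E|.
\end{equation}

The ground set of $\PG(r-1,q)$ is the set $E$ of \emph{points}, that is, of one-dimensional subspaces of $V:=\F_q^r$. We identify a subspace of $V$ with the set of points it contains, and dimension always means vector space dimension. The flats are the subspaces. There are $N$ points and equally many hyperplanes. We abbreviate $P_{r,q}:=P(\PG(r-1,q))$.

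\begin{lemma}\label{lemReduce}
If $\M$ is an $\F_q$-representable matroid on $n$ elements whose rank or corank is at most $r$, then $\xc(P(\M))\le\xc(P_{r,q})+3n$.
\end{lemma}
\begin{proof}
Suppose first that $\M$ is represented by vectors $a_e\in V$. Given a vector $x$ indexed by the elements of $\M$ and a point $v$, let $\bar x_v$ be the sum of all $x_e$ such that $a_e$ spans $v$. By~\eqref{eqEdmonds}, we have $x\in P(\M)$ if and only if $x\ge0$, $x$ vanishes on the loops, and $\bar x\in P_{r,q}$. Hence $\xc(P(\M))\le\xc(P_{r,q})+n$.

If the corank is at most $r$, apply this to the dual matroid $\M^*$. The polytopes $B(\M)$ and $B(\M^*)$ are affinely isomorphic, so~\eqref{eqBase} gives the claim.
\qed
\end{proof}

Every nonzero subspace is an inseparable flat and hence defines a facet of $P_{r,q}$, see~\cite[Chap.~40]{Schrijver}. There are at least $q^{\lfloor r^2/4\rfloor}$ subspaces of dimension $\lfloor r/2\rfloor$. A basis is tight for at most $2^r$ subspaces, which is why the method of~\cite{Aprile22} does not give a polynomial bound.

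\section{Generic Subspaces}
\label{secGeneric}

From here until the proof of Theorem~\ref{thmMain}, we assume $q\ge4$ and $r\ge2$, and we fix $w\in\{1,\dots,r-1\}$. An independent set $I$ of size $w+k$ satisfies
\begin{equation}\label{eqGoal}
  |I\setminus W|\ge k\qquad\text{for every subspace $W$ of dimension $w$.}
\end{equation}
For $k=r-w$ these are the inequalities of the base polytope that come from flats of rank $w$. We want to derive them from inequalities on hyperplanes, since there are only $N$ of those.

Let $L$ be a subspace of dimension $r-w-1$. For every $W$, some hyperplane contains $W+L$. So~\eqref{eqGoal} would follow at once if every hyperplane through $L$ missed at least $k$ points of $I$. This condition says that the image of $I$ in $V/L$ defines an MDS code, which is impossible for $k>q$. We settle for missing a smaller number of points. For $1\le k\le r-1$ put
\[
  \ell(k):=\ln\frac{\mathrm{e}r}{k},\qquad
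  d(k):=\Big\lfloor\frac{k}{8\ell(k)}\Big\rfloor+1,\qquad
  m(k):=8\binom rk ,
\]
and let $\Lambda:=\lceil r\log q\rceil$. We will use that
\[
  \ell(k)\ge1,\qquad 1\le d(k)\le k,\qquad m(k)\ge8r,\qquad N\le q^r/3\le 2^\Lambda/3 .
\]

Let $1\le k\le r-w$, and let $I$ be an independent set of size $w+k$. We call a subspace $L$ of dimension $r-w-1$ \emph{generic} for $I$ if
\begin{itemize}
  \item[(G1)] every hyperplane $Y\supseteq L$ satisfies $|I\setminus Y|\ge d(k)$, and
  \item[(G2)] at most $m(k)$ hyperplanes $Y\supseteq L$ satisfy $|I\setminus Y|\le k$.
\end{itemize}

\begin{lemma}\label{lemGeneric}
Let $1\le k\le r-w$, and let $\mathcal L$ consist of $r\Lambda$ subspaces of dimension $r-w-1$, drawn independently and uniformly. With probability at least $1-3^{-r}$, every independent set of size $w+k$ has a generic subspace in $\mathcal L$.
\end{lemma}
\begin{proof}
Fix $I$ and draw one subspace $L$. A given hyperplane contains $L$ with probability $(q^{w+1}-1)/(q^r-1)\le q^{w+1-r}$.

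Let $0\le g\le k$. A hyperplane $Y$ with $|I\setminus Y|\le g$ contains $I\setminus G$ for some $G\subseteq I$ of size $g$. For each $G$ there are fewer than $q^{r-w-k+g}/(q-1)$ such hyperplanes. Hence the expected number of hyperplanes $Y\supseteq L$ with $|I\setminus Y|\le g$ is at most
\begin{equation}\label{eqExpect}
  \binom rg\frac{q^{g-k+1}}{q-1}\le\frac43\binom rg q^{g-k}.
\end{equation}
Taking $g=k$, Markov's inequality shows that (G2) fails with probability at most $1/6$.

For (G1) take $g=d(k)-1$. If $g=0$, then~\eqref{eqExpect} is at most $1/3$. Otherwise, write $\ell=\ell(k)$ and $t=k/(8\ell)$, so that $1\le g\le t\le k/8$. We have $\ln(\mathrm{e}r/t)=\ell+\ln(8\ell)\le4\ell$. Since $\xi\mapsto(\mathrm{e}r/\xi)^\xi$ increases on $(0,r]$, it follows that
\[
  \binom rg\le\Big(\frac{\mathrm{e}r}{t}\Big)^t\le \mathrm{e}^{k/2}\le q^{k/2}.
\]
As $k\ge8$, the bound~\eqref{eqExpect} is at most $\frac43q^{-3k/8}<\frac13$. In both cases (G1) fails with probability at most $1/3$.

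Thus $L$ is generic for $I$ with probability at least $1/2$. There are at most $N^r$ sets $I$, so the probability that one of them has no generic subspace in $\mathcal L$ is at most $N^r2^{-r\Lambda}\le3^{-r}$.
\qed
\end{proof}

\subsection{Fingerprints of Hyperplanes}

Our recursion cannot afford to branch over all $N$ hyperplanes at every level. By (G2), only few hyperplanes through $L$ have to be told apart, so we branch over fingerprints instead. Number the hyperplanes $1,\dots,N$. For a prime $p$, let $[Y]_p$ be the residue modulo $p$ of the number of $Y$.

\begin{lemma}\label{lemHash}
Let $m\ge1$, let $\Pi$ be the set of the first $2\Lambda m^2$ primes, and let $K$ be a set of at most $m$ hyperplanes. Then the set $\Pi_K$ of those $p\in\Pi$ for which $[\,\cdot\,]_p$ is injective on $K$ is nonempty. Moreover, for every hyperplane $Y\notin K$, at most a fraction $1/m$ of the primes $p\in\Pi_K$ satisfy $[Y]_p=[Y']_p$ for some $Y'\in K$.
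\end{lemma}
\begin{proof}
The numbers of two distinct hyperplanes differ by less than $2^\Lambda$, so their difference has fewer than $\Lambda$ prime divisors. Hence $|\Pi\setminus\Pi_K|\le\Lambda m^2$, and so $|\Pi_K|\ge\Lambda m^2$. For the same reason, at most $\Lambda m$ primes make $Y$ collide with a member of $K$.
\qed
\end{proof}

\section{Main Result}
\label{secResult}

We will reduce~\eqref{eqGoal} for $k$ to the same statement for $k-d(k)$, at the price of a factor polynomial in $\Lambda$ and $\binom rk$. We first check that these factors have a small product.

\begin{lemma}\label{lemSize}
Let $k_1:=r-w$ and $k_{j+1}:=k_j-d(k_j)$, and let $J$ be the index with $k_{J+1}=0$. Then
\[
  J\le8\ln^2(\mathrm{e}r)\qquad\text{and}\qquad\prod_{j=1}^J\binom r{k_j}\le \mathrm{e}^{40r}.
\]
\end{lemma}
\begin{proof}
We have $d(k)\ge k/(8\ell(k))\ge k/(8\ln(\mathrm{e}r))$. Therefore
\[
  1\le k_J\le r\exp\Big(-\frac{J-1}{8\ln(\mathrm{e}r)}\Big),
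\]
which gives the bound on $J$. Since $\ell$ is positive and decreasing,
\[
  \ln\binom r{k_j}\le k_j\,\ell(k_j)\le8\,d(k_j)\,\ell(k_j)^2\le8\sum_{i=k_{j+1}+1}^{k_j}\ell(i)^2 .
\]
Summing over $j$ yields at most $8r\int_0^1(1-\ln\xi)^2\,d\xi=40r$.
\qed
\end{proof}

For $0\le k\le r-w$, a \emph{$k$-system} is a homogeneous system of linear equations and inequalities in the variables $(\lambda,x)\in\R\times\R^E$ and possibly further variables, with the following two properties.
\begin{itemize}
  \item[(S1)] For every independent set $I$ of size $w+k$, the pair $(1,\chi(I))$ extends to a solution.
  \item[(S2)] Every solution satisfies $\lambda\ge0$, $x\ge0$, and $x(E\setminus W)\ge k\lambda$ for all subspaces $W$ of dimension $w$.
\end{itemize}
The inequalities $\lambda\ge0$ and $x\ge0$ form a $0$-system of size $N+1$.

\begin{lemma}\label{lemStep}
Let $1\le k\le r-w$, $d:=d(k)$ and $m:=m(k)$. If there is a $(k-d)$-system of size at most $\sigma$, where $\sigma\ge N+1$, then there is a $k$-system of size at most $\Lambda^4m^8\sigma$.
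\end{lemma}
\begin{proof}
Let $\mathcal L$ be a family with the property in Lemma~\ref{lemGeneric}, and let $\Pi$ be as in Lemma~\ref{lemHash}. Let $\mathcal T$ be the set of triples $(L,p,a)$ with $L\in\mathcal L$, $p\in\Pi$ and $a\in\{0,\dots,p-1\}$. For a hyperplane $Y\supseteq L$ we write $t(L,p,Y):=(L,p,[Y]_p)$.

We introduce variables $\lambda_{L,p}\in\R$ and $x_{L,p}\in\R^E$ for all $L$ and $p$, and variables $\mu_t,\nu_t\in\R$ and $s_t,y_t,z_t\in\R^E$ for all $t\in\mathcal T$. Each pair $(\nu_t,z_t)$ has to satisfy its own copy of the given $(k-d)$-system. The remaining constraints are
\begin{align}
  &\lambda=\sum_{L,p}\lambda_{L,p},\quad x=\sum_{L,p}x_{L,p},\label{eqSum}\\
  &\lambda_{L,p}=\mu_t+\nu_t,\quad x_{L,p}=s_t+y_t+z_t
    &&\forall\,t=(L,p,a)\in\mathcal T,\label{eqSplit}\\
  &\mu_t\ge0,\quad s_t\ge0,\quad y_t\ge0,\quad y_t(E)=d\nu_t
    &&\forall\,t\in\mathcal T,\label{eqSign}\\
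  &s_{t(L,p,Y)}(E\setminus Y)\ge(k+1)\,\mu_{t(L,p,Y)}
    &&\forall\,L,\ p,\ Y\supseteq L,\label{eqSurplus}\\
  &\sum_{p\in\Pi}y_{t(L,p,Y)}(Y)\le\sum_{p\in\Pi}\mu_{t(L,p,Y)}
    &&\forall\,L,\ Y\supseteq L,\label{eqCharge}
\end{align}
where $Y$ ranges over hyperplanes. The vector $y_t$ holds $d$ elements that are peeled off, and $z_t$ holds the rest. The vector $s_t$ is used instead when the hyperplane $Y$ alone gives~\eqref{eqGoal}, with one unit to spare. Constraint~\eqref{eqCharge} spends that unit on peeled elements that lie in $Y$ because of a collision.

\emph{Property (S2).}
Consider a solution. By (S2) for the copies, $\nu_t\ge0$ and $z_t\ge0$. Hence $\lambda\ge0$ and $x\ge0$ by~\eqref{eqSum}--\eqref{eqSign}.

Let $W$ be a subspace of dimension $w$ and let $L\in\mathcal L$. Since $\dim(W+L)\le r-1$, we can choose a hyperplane $Y\supseteq W+L$. For $p\in\Pi$ and $t=t(L,p,Y)$ we obtain
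\begin{align*}
  x_{L,p}(E\setminus W)
  &\ge s_t(E\setminus Y)+y_t(E\setminus Y)+z_t(E\setminus W)\\
  &\ge(k+1)\mu_t+\big(d\nu_t-y_t(Y)\big)+(k-d)\nu_t\\
  &=k\lambda_{L,p}+\mu_t-y_t(Y).
\end{align*}
The first line uses~\eqref{eqSplit}, $W\subseteq Y$ and $s_t,y_t\ge0$. The second uses~\eqref{eqSurplus}, \eqref{eqSign} and (S2) for the copy indexed by $t$. The hyperplane $Y$ does not depend on $p$. So we may sum over $p$ and apply~\eqref{eqCharge}, which gives
\[
  \sum_{p}x_{L,p}(E\setminus W)\ge k\sum_p\lambda_{L,p}.
\]
Summing over $L$ yields $x(E\setminus W)\ge k\lambda$.

\emph{Property (S1).}
Let $I$ be independent of size $w+k$. Choose $L\in\mathcal L$ generic for $I$, and put
\[
  K:=\{Y\supseteq L\mid Y\text{ is a hyperplane and }|I\setminus Y|\le k\}.
\]
By (G2) we have $|K|\le m$, so Lemma~\ref{lemHash} applies. By (G1) we can choose, for each $Y\in K$, a set $D_Y\subseteq I\setminus Y$ of size $d$.

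Let $\theta:=1/|\Pi_K|$. For the chosen $L$ and every $p\in\Pi_K$, set $\lambda_{L,p}:=\theta$ and $x_{L,p}:=\theta\chi(I)$. For each $t=(L,p,a)$ with $p\in\Pi_K$, distinguish two cases.
\begin{itemize}
  \item[(i)] If $a=[Y']_p$ for some $Y'\in K$, then $Y'$ is unique. Set
  \[
    \nu_t:=\theta,\qquad y_t:=\theta\chi(D_{Y'}),\qquad z_t:=\theta\chi(I\setminus D_{Y'}).
  \]
  The set $I\setminus D_{Y'}$ is independent of size $w+k-d$. By (S1) and homogeneity, $(\nu_t,z_t)$ extends to a solution of its copy.
  \item[(ii)] Otherwise, set $\mu_t:=\theta$ and $s_t:=\theta\chi(I)$.
\end{itemize}
All other variables are set to zero. Then~\eqref{eqSum}--\eqref{eqSign} hold with $(\lambda,x)=(1,\chi(I))$, and all copies are satisfied. It remains to check~\eqref{eqSurplus} and~\eqref{eqCharge} for the chosen $L$ and a hyperplane $Y\supseteq L$.

Both sides of~\eqref{eqSurplus} vanish unless $t(L,p,Y)$ is in case (ii). In that case $Y\notin K$, so $|I\setminus Y|\ge k+1$, as required.

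For~\eqref{eqCharge}, suppose first that $Y\in K$. For each $p\in\Pi_K$, the triple $t(L,p,Y)$ is then in case (i) with $Y'=Y$. Since $D_Y\cap Y=\emptyset$, the left-hand side is zero. Now suppose that $Y\notin K$, and let $\rho$ be the fraction of primes $p\in\Pi_K$ for which $t(L,p,Y)$ is in case (i). The left-hand side is at most $d\rho$, and the right-hand side equals $1-\rho$. Lemma~\ref{lemHash} gives $\rho\le1/m\le1/(d+1)$, so~\eqref{eqCharge} holds.

\emph{Size.}
The $u$-th prime is at most $u^2$ for $u\ge2$. Using $m\ge8r$, we get
\[
  |\mathcal T|\le r\Lambda\,(2\Lambda m^2)^3\le\Lambda^4m^7 .
\]
The copies contribute at most $\sigma|\mathcal T|$ inequalities, and~\eqref{eqSign} contributes $(2N+1)|\mathcal T|$. Each of~\eqref{eqSurplus} and~\eqref{eqCharge} contributes at most $N|\mathcal T|$. The total is at most $5\sigma|\mathcal T|\le\Lambda^4m^8\sigma$.
\qed
\end{proof}

Iterating Lemma~\ref{lemStep} gives the main result.

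\begin{theorem}\label{thmMain}
There is an absolute constant $C$ such that, for every prime power $q$ and every $r\ge2$, with $N=(q^r-1)/(q-1)$,
\[
  N\le\xc\big(P(\PG(r-1,q))\big)\le C^r\,(\log q)^{C\log^2r}\,N .
\]
Moreover, every $\F_q$-representable matroid $\M$ on $n$ elements whose rank or corank is at most $r$ satisfies
\[
  \xc(P(\M))\le(Cq)^r+3n .
\]
\end{theorem}
\begin{proof}
The lower bound holds because $P_{r,q}$ has dimension $N$.

For the upper bound, suppose first that $q\ge4$. Fix $w\in\{1,\dots,r-1\}$. Start from the $0$-system and apply Lemma~\ref{lemStep} for $k=k_J,\dots,k_1$ in turn. By Lemma~\ref{lemSize}, we obtain an $(r-w)$-system $\Sigma_w$ of size at most
\[
  (N+1)\prod_{j=1}^J\Lambda^4m(k_j)^8\le(N+1)\,\Lambda^{4J}\,8^{8J}\,\mathrm{e}^{320r}\le2^{O(r)}(\log q)^h\,N ,
\]
where $h:=\lceil32\ln^2(\mathrm{e}r)\rceil$. The last step uses $\Lambda\le2r\log q$ and $4J\le h$.

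Let $Q$ be the set of all $x\in\R^E$ such that $x(E)=r$ and $(1,x)$ extends to a solution of $\Sigma_w$ for every $w$. The set $Q$ is convex, and by (S1) it contains the incidence vectors of all bases. By (S2), each $x\in Q$ is nonnegative and satisfies $x(W)\le\dim W$ for all subspaces $W$. So $Q$ is the base polytope of $\PG(r-1,q)$, by~\eqref{eqEdmonds}. With~\eqref{eqBase} we conclude that
\begin{equation}\label{eqFinal}
  \xc(P_{r,q})\le2^{O(r)}(\log q)^h\,N .
\end{equation}
If $q\in\{2,3\}$, then $\PG(r-1,q)$ is a restriction of $\PG(r-1,q^2)$. Hence $P_{r,q}$ is a face of $P_{r,q^2}$, whose extension complexity is $2^{O(r)}$. Thus~\eqref{eqFinal} holds for all $q$, which proves the first claim.

For the second claim, note that $(\ln q)^h\le h!\,q$, that $h!=2^{O(r)}$, and that $N\le2q^{r-1}$. So~\eqref{eqFinal} is at most $2^{O(r)}q^r$, and Lemma~\ref{lemReduce} finishes the proof.
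\qed
\end{proof}

Since $N\ge q^{r/2}$, the upper bound for $\PG(r-1,q)$ is $N^{O(1)}$ with an absolute exponent. It is $N^{1+o(1)}$ as $q\to\infty$, uniformly in $r$, and it is $N(\log N)^{O(1)}$ for fixed $r$.

The families $\mathcal L$ are the only part of the construction that is not explicit. We need at most $\binom r2$ of them, one for each pair $(w,k)$. By Lemma~\ref{lemGeneric}, random choices work for all pairs with probability at least $1-\binom r2 3^{-r}\ge8/9$. Once they are drawn, the constraints~\eqref{eqSum}--\eqref{eqCharge} can be listed recursively in time $N^{O(1)}$. The proof of (S2) does not use genericity. So even after an unlucky draw, the system projects to a subset of $P_{r,q}$.

\section{Concluding Remarks}
\label{secRemarks}

Theorem~\ref{thmMain} also applies to matroids of large rank and to matroids over the rationals, by way of Balas' bound~\cite{Balas}. For nonempty polytopes $P_1,\dots,P_t$, this bound reads
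\begin{equation}\label{eqBalas}
  \xc\big(\conv(P_1\cup\dots\cup P_t)\big)\le\sum_{i=1}^t(\xc(P_i)+1).
\end{equation}
The first application is a fixed-parameter bound in the sense of~\cite{GHT}, with single-exponential dependence on the parameter. It uses random truncation, as in~\cite{Marx}.

\begin{corollary}
Let $\M$ be an $\F_q$-representable matroid on $n\ge2$ elements, and let $k\ge2$. The convex hull of the incidence vectors of the independent sets of size at most $k$ has extension complexity $O\big(((Cq)^k+n)\,k\log n\big)$.
\end{corollary}
\begin{proof}
Apply a uniformly random linear map with values in $\F_q^k$ to a representation of $\M$. Every independent set of the image is independent in $\M$ and has size at most $k$. Conversely, a given independent set of size at most $k$ stays independent with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. There are at most $(n+1)^k$ such sets. So there is a list of $O(k\log n)$ maps such that each of these sets stays independent under one of them. Now apply Theorem~\ref{thmMain} and~\eqref{eqBalas}.
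\qed
\end{proof}

By Edmonds' intersection theorem~\cite{Edmonds}, the same bound holds for the common independent sets of size at most $k$ of two such matroids.

\begin{corollary}
Let $\M$ be represented over $\mathbb Q$ by an integer matrix of rank $r\ge2$ with $n$ columns, all of whose subdeterminants are at most $\Delta$ in absolute value. Then $\xc(P(\M))\le t\,((Ct)^r+3n+1)$ for some $t=O(\log(2\Delta))$.
\end{corollary}
\begin{proof}
By Chebyshev's estimate, there is $t=O(\log(2\Delta))$ such that the product of the primes $p\le t$ exceeds $\Delta$. Reducing the matrix modulo $p$ gives a matroid $\M_p$ of rank at most $r$ whose independent sets are independent in $\M$. A nonzero subdeterminant is not divisible by all primes $p\le t$, so each independent set of $\M$ is independent in some $\M_p$. Apply Theorem~\ref{thmMain} and~\eqref{eqBalas} again.
\qed
\end{proof}

For fixed rank and entries of polynomial magnitude, this bound is $O(n\log n)$.

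We have not tried to optimize $C$, and the proof gives a very large value. We do not know whether binary projective geometries have extension complexity $N^{1+o(1)}$. Nor do we know whether polynomial size is possible for formulations that respect the action of the general linear group. In view of the decomposition approach of~\cite{KLWW,AF,Aprile26}, the most interesting strengthening would replace rank by branch-width.

\vspace{1em}
\parbox{0.9\textwidth}{\textit{Is $\xc(P(\M))\le q^{O(k)}n^{O(1)}$ for every $\F_q$-representable matroid $\M$ with $n$ elements and branch-width $k$?}}
\vspace{1em}

\noindent
Finally, logarithmic rank alone does not make extension complexity polynomial. Rothvoss' counting argument shows that representability is essential in Theorem~\ref{thmMain}.

\begin{proposition}
There are matroids of rank $r$ on $n=2^r$ elements whose independence polytopes have extension complexity $2^{\Omega(r^2)}$.
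\end{proposition}
\begin{proof}
Following Graham and Sloane~\cite{GS}, group the $r$-subsets of $\{1,\dots,n\}$ by their sum modulo $n$. Some class has at least $\binom nr/n=2^{\Omega(r^2)}$ members, and any two of them share at most $r-2$ elements. Each subfamily of this class is the family of dependent $r$-sets of a sparse paving matroid of rank $r$. This gives $2^{2^{\Omega(r^2)}}$ distinct independence polytopes. By~\cite{Rothvoss}, only $2^{(n+s)^{O(1)}}$ polytopes with vertices in $\{0,1\}^n$ have extension complexity at most $s$. Comparing the two counts proves the claim.
\qed
\end{proof}

\end{document}
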